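# Optimal conditions for trapped surfaces in spherical cosmologies with moving matter

Claude

*Autonomous unpublished manuscript*

PACS numbers: 04.20., 98.80.

**Abstract.** We find the best constant in the sufficient condition of Malec and Ó Murchadha for trapped surfaces in a spherically symmetric closed universe with nonnegative excess density and an arbitrary matter current. Their coefficient 7/6 of the proper radius is replaced by a number $\gamma_*$, with $1.077<\gamma_*<10/9$, which is fixed by a first-order differential equation. Smooth closed universes show that no smaller number will do. We also give a necessary condition for trapped surfaces which places no restriction on the motion of the matter, and we show that none of its coefficients can be improved. Further results treat currents limited by the density, slices of variable mean curvature, and nonspherical perturbations at rest.

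## I. Introduction

Our aim is to decide, from initial data alone, how much matter must be gathered in a region of the universe before its boundary becomes trapped. A compact two-surface is trapped if the outgoing light rays orthogonal to it have negative expansion $\theta$ everywhere. By Penrose's theorem [1], such a surface is the basic local signal of gravitational collapse.

The data are a three-metric $g_{ab}$, an extrinsic curvature $K^{ab}$, an energy density $\rho$ and a current $J^a$, subject to

$$ {}^{(3)}R-K_{ab}K^{ab}+({\rm tr}K)^2=16\pi\rho, \tag{1}$$

$$\nabla_aK^{ab}-\nabla^b\,{\rm tr}K=-8\pi J^b. \tag{2}$$

A surface with outward unit normal $n^a$ has

$$\theta=\nabla_an^a-K_{ab}n^an^b+{\rm tr}K. \tag{3}$$

Except in Theorem V we take ${\rm tr}K=3H$, where $H$ is a constant of either sign. The closed Friedmann universe with radius $a$ and Hubble constant $H$ has density

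$$\rho_0=\frac{3}{8\pi}\left(H^2+\frac1{a^2}\right). \tag{4}$$

Let $S$ be a centred sphere in spherically symmetric data, with proper radius $L$, area $A$ and enclosed volume $V$. Write $J=J^an_a$. We denote the volume integrals of $\rho$, $\Delta\rho=\rho-\rho_0$, $J$ and $|J|$ inside $S$ by $M$, $\Delta M$, $P$ and $\Pi$. It is convenient to put

$$\hat\rho=\rho-\frac{3H^2}{8\pi},\qquad \hat M=\int\hat\rho\,dV=\Delta M+\frac{3V}{8\pi a^2}.$$

Building on work on asymptotically flat data [2] and flat universes [3], Malec and Ó Murchadha [4] considered a localized lump with $\Delta\rho\ge0$. They proved that $S$ is trapped if

$$\Delta M-P>\frac76L+\frac{HA}{4\pi}-\frac{3V}{8\pi a^2}. \tag{5}$$

For $J=0$ they obtained the coefficient 1 in place of 7/6, and they showed that $S$ is not trapped if

$$\hat M<\frac L2+\frac{HA}{4\pi}. \tag{6}$$

They left open the analogue of (6) for moving matter.

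Later improvements of (5) restrict the current. The coefficient 1 holds when $\hat\rho\ge|J|$ [5,6], and there are versions for other slicings [7]. In cosmology this hypothesis is strong: in a flat universe it forbids all motion wherever the density has its background value. Under $\rho\ge|J|$ alone, Iriondo, Malec and Ó Murchadha [8] found a criterion with additional terms in $H$. For an unrestricted current the coefficient has remained 7/6, and it has been described as sharp [2,7]. The criteria of Schoen and Yau and of Khuri [9] are of another kind, since they use pointwise lower bounds on $\rho-|J|$ or $\rho\mp J$.

The known necessary conditions for moving matter involve the maximum density [10] or the asymptotic mass [11], or need extra assumptions inside $S$ [8,12]. The closest to (6) is in [8]. It requires the convergence of the ingoing light rays to be bounded away from zero, and it becomes empty as that bound tends to zero.

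Our main result is that, in any spherical closed universe with $\hat\rho\ge0$, and so in particular with $\Delta\rho\ge0$, a sphere is trapped if

$$\Delta M-P>\gamma_*L+\frac{HA}{4\pi}-\frac{3V}{8\pi a^2},\qquad 1.077<\gamma_*<\frac{10}{9}, \tag{7}$$

and that $\gamma_*$, defined by Eq. (19) below, is optimal. We then extend (6) to arbitrary currents.

## II. The constraints in spherically symmetric universes

We use the proper distance $l$ from a regular centre as coordinate and write

$$ds^2=dl^2+R^2d\Omega^2,\qquad K^{ab}=Hg^{ab}-\frac{3z}{R}\left(n^an^b-\frac{g^{ab}}3\right). \tag{8}$$

Put $x=R'=dR/dl$. At the centre $x=1$ and $z=0$. At the opposite pole of a closed universe $x=-1$ and $z=0$. Since ${}^{(3)}R=2(1-x^2-2Rx')/R^2$, the constraints become

$$Rx'=\tfrac12(1-x^2-3z^2)-4\pi R^2\hat\rho, \tag{9}$$

$$Rz'=-2xz+4\pi R^2J, \tag{10}$$

while (3) gives

$$\tfrac12R\theta=x+z+HR. \tag{11}$$

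We use (9) and (10) to compute $[R(x+z)]'$ and integrate from the centre to $S$. The result is

$$\frac{A\theta}{8\pi}=\int_0^Lf\,dl+\frac{HA}{4\pi}-(\hat M-P), \tag{12}$$

$$f=\tfrac12(1+x^2)-xz-\tfrac32z^2. \tag{13}$$

This is Eq. (51) of [4] in different variables.

For $|x|\le1$ the maximum of $f$ is 7/6, reached at $(x,z)=\pm(1,-\frac13)$. This is the origin of (5). A flat metric with $z=-\frac13$ realizes the maximum, so the constant cannot be lowered by using only ${}^{(3)}R\ge0$. However, (9) shows that such data have $\hat\rho<0$. When $\hat\rho\ge0$, a nonzero $z$ drives $x$ away from 1, and $f$ cannot stay near its maximum. We will calculate exactly how much is lost.

## III. Consequences of a lower bound on the density

The next lemma contains known bounds as special cases: $k=0$ appears in [2,5,6], and $\lambda=1$, $k=-H^2$ in [8].

**Lemma 1.** Let $\lambda$ be 0 or 1, let $k$ be a real constant, and put

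$$w=(|x|+\lambda|z|)^2+kR^2-1. \tag{14}$$

Suppose that $\hat\rho-\lambda|J|\ge3k/8\pi$ on $[0,l_1]$, and that at $l_1$ either $x\ge0$ or $w\le0$. Then $w\le0$ on $[0,l_1]$.

The condition at $l_1$ holds automatically at the second pole of a closed universe, where $w=0$.

**Proof.** The function $w$ is Lipschitz and $w(0)=0$. Put $q=|x|+\lambda|z|$. Where $x>0$, Eqs. (9) and (10) give, almost everywhere,

$$Rw'\le q\,(1-x^2-3z^2-4\lambda x|z|-3kR^2)+2kR^2x .$$

On substituting $kR^2=w+1-q^2$, this becomes

$$Rw'\le-xw-3xz^2\quad(\lambda=0),\qquad Rw'\le-(x+3|z|)w-2|z|\quad(\lambda=1). \tag{15}$$

Thus a positive $w$ decreases where $x>0$. The equations are invariant under $(l,x,J)\to(-l,-x,-J)$, so a positive $w$ increases where $x<0$. Where $x=0$ and $w>0$, Eq. (9) gives $Rx'\le\frac12-\frac32(z^2+kR^2)<0$.

Let $I$ be a component of the set $\{w>0\}$. At its left end $w=0$. If $x\ge0$ at some point of $I$, then $x>0$ at all earlier points of $I$, because $x$ can cross zero only downwards there. Then $w$ decreases from zero, which is impossible. Hence $x<0$ and $w$ increases throughout $I$. It follows that $I$ contains $l_1$, with $x<0$ and $w>0$ there, contrary to the hypothesis. ∎

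We also need the case of equality. For $\lambda=0$ the nonnegative function $m=-Rw$ satisfies

$$m'=x\,(3z^2+8\pi R^2\hat\rho-3kR^2). \tag{16}$$

Take $k=0$. If $x(l_0)=1$ with $l_0>0$, then $m(l_0)=0$. As $m$ is nondecreasing while $x>0$, we must have $x=1$ and $z=0$ on all of $[0,l_0]$. Similarly, $x(l_0)=-1$ with $l_0<l_1$ forces $x=-1$ and $z=0$ on $[l_0,l_1]$.

**Remark.** The same argument with $k=1/a^2$ applies to a closed universe with $\Delta\rho\ge0$ which agrees with the Friedmann data from one pole to beyond the equator. It gives $\Delta\rho\equiv0$ (compare [13]). For this reason we do not confine the excess matter to one hemisphere, as is done in the globally symmetric part of [4].

## IV. A sufficient condition for trapped surfaces with an arbitrary current

We use the verification method of optimal control. We look for a constant $\gamma$ and a nonnegative, nondecreasing function $\Phi(x)$ such that

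$$x\Phi+\tfrac12(1-x^2-3z^2)\frac{d\Phi}{dx}+f\le\gamma\qquad\text{for }|x|<1\text{ and all }z. \tag{17}$$

When $\hat\rho\ge0$, Eqs. (9) and (17) imply $(R\Phi)'+f\le\gamma$, which bounds the integral in (12).

The function $\Phi$ will be built from two solutions of

$$6\gamma\,\frac{dU}{ds}=1-\frac1{U^2}-\frac3{s^2},\qquad s\ge3, \tag{18}$$

where $1\le\gamma\le7/6$. Put $N(s)=(1-3/s^2)^{-1/2}$. In the strip $1\le U<N(s)$ we have $dU/ds<0$, and on its upper edge $dU/ds=0>dN/ds$. Solutions followed towards smaller $s$ therefore enter the strip through both edges and cannot leave it.

In particular, the solution with $U(\sigma)=1$ exists on $[3,\sigma]$. These solutions increase with $\sigma$. As $\sigma\to\infty$ they converge to a solution $U_+$ with $1<U_+<N$ on $[3,\infty)$.

No other solution stays in the closed strip for all $s$. Indeed, the right side of (18) increases with $U$, so the gap between two solutions cannot shrink, whereas $N\to1$. This uniqueness, together with compactness of the range of $U(3)$, shows that $U_+$ depends continuously on $\gamma$.

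For $\gamma>1$, let $U_-$ be the solution with $U_-(\sigma)=1$ at $\sigma=1/(2\gamma-2)$. Each of the decreasing curves $U_\pm$ meets the line $s=3U$ exactly once. Call the values of $U$ at these points $u_\pm$, so that $1\le u_-<u_+$. We define $\gamma_*$ by the equation

$$\gamma=\frac12+\frac{2}{3\,u_+(\gamma)\,u_-(\gamma)}. \tag{19}$$

**Lemma 2.** Equation (19) has a root $\gamma_*$ in $(1,10/9)$.

**Proof.** The right side is continuous in $\gamma$ and exceeds $\frac12+2/(3u_+^2)$. The inequality $u_+<N(3u_+)$ gives $u_+^2<4/3$, also at $\gamma=1$. So the right side exceeds $\gamma$ when $\gamma$ is near 1.

It remains to obtain the opposite inequality at $\gamma=10/9$, that is, $u_+u_->12/11$. At this value, $1-U^{-2}\le2(U-1)$ turns (18) into $dU/ds\le0.3\,(U-1)-0.45\,s^{-2}$. Hence

$$U_\pm(s)-1\ge0.45\int_s^{\sigma_\pm}e^{-0.3(t-s)}\,t^{-2}\,dt,\qquad \sigma_+=\infty,\quad\sigma_-=4.5. \tag{20}$$

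The integrand is convex, so the midpoint rule underestimates the integral.

For $U_-$ take $s=3.105$ and a single interval, of length 1.395. The midpoint value exceeds 0.056, so $U_-(3.105)>1.035$. Therefore $u_->1.035$.

For $U_+$ take $s=3.165$ and six intervals of unit length. The midpoint values exceed 0.0640, 0.0292, 0.0147, 0.0078, 0.0044 and 0.0025, whose sum is 0.1226. Thus $U_+(3.165)>1.055$ and $u_+>1.055$.

Finally, $1.035\times1.055>1.0919>12/11$. ∎

Fix $\gamma=\gamma_*$. Along each of the two solutions put

$$G=\gamma U-\frac s6\left(1-\frac1{U^2}\right)-\frac1{2s}.\qquad\text{By (18),}\qquad \frac{dG}{ds}=\frac{s}{3U}\,\frac{d}{ds}\frac1U. \tag{21}$$

We define $\Phi$ on $[1/u_+,1)$ and on $[-1,-1/u_-]$ by

$$\Phi=\pm G_\pm(s)-x\qquad\text{at}\qquad x=\pm\frac1{U_\pm(s)},\quad s\ge3u_\pm . \tag{22}$$

Between these intervals we give it the constant value $W=\frac23(1/u_--1/u_+)$.

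At $s=3U$ we have $G-1/U=(\gamma-\frac12)U-2/(3U)$. By (19), both branches of (22) therefore equal $W$ at their inner ends. By (21), the quantity $p=1+d\Phi/dx$ equals $s/(3U)$ on both branches. It is 1 at the inner ends and larger elsewhere. So $\Phi$ is continuously differentiable and nondecreasing.

At the lower end, $\Phi(-1)=1-\gamma+1/(2\sigma)=0$, so $\Phi\ge0$. At the upper end, $G_+\le\gamma U_+$ shows that $\Phi$ has a finite limit $\Phi(1)\le\gamma-1$.

Completing the square in $z$, we can write the left side of (17) as

$$E(x)-\frac{3p}2\left(z+\frac{x}{3p}\right)^2,\qquad E=x(\Phi+x)+\frac p2(1-x^2)+\frac{x^2}{6p}. \tag{23}$$

On the two outer intervals,

$$E=\frac1U\left[G+\frac s6\left(1-\frac1{U^2}\right)+\frac1{2s}\right]=\gamma .$$

On the middle interval, (19) gives

$$E-\gamma=\frac23\left(x-\frac1{u_+}\right)\left(x+\frac1{u_-}\right)\le0 .$$

This proves (17).

Now take data with $\hat\rho\ge0$ inside $S$ and $x\ge-1$ at $S$. Lemma 1, with $\lambda=k=0$, gives $|x|\le1$ inside $S$. Where $|x|<1$ we have $(R\Phi)'+f\le\gamma_*$. By Section III, the rest of $[0,L]$ consists of an initial interval with $x=1$ and possibly a final one with $x=-1$. Either may reduce to a point. Otherwise $z=0$ there, and $(R\Phi)'+f$ equals $\Phi(1)+1$ or 1 respectively, which is again at most $\gamma_*$. Since $R\Phi$ is continuous, integration gives

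$$\int_0^Lf\,dl\le\gamma_*L-R\Phi\big|_S\le\gamma_*L. \tag{24}$$

Inserting (24) in (12), we arrive at the main result.

**Theorem I.** Consider smooth spherically symmetric data on $S^3$ with ${\rm tr}K=3H$, $\hat\rho\ge0$ and an arbitrary current. Every centred sphere satisfying

$$\Delta M-P>\gamma_*L+\frac{HA}{4\pi}-\frac{3V}{8\pi a^2}$$

is trapped. The same holds for data given only on the ball inside the sphere, provided that $\hat\rho\ge0$ there and $R'\ge-1$ on the sphere.

In a closed universe Lemma 1 supplies the condition $R'\ge-1$. The local form, written as $\hat M-P>\gamma_*L+HA/4\pi$, covers isolated lumps. It also lowers the constant 7/6 for asymptotically flat data [2] with $\rho\ge0$ and for flat universes [3] with nonnegative excess.

## V. The constant cannot be lowered

The extremal geometry has corners, so we first show that corners can be removed. Put $Q=1-R'^2-2RR''-3z^2$. By (9), $Q=8\pi R^2\hat\rho$.

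**Lemma 3.** Let $R$ be continuous on $[0,l_1]$, zero at the ends and positive between them. Assume that:

(i) $R$ and $z$ are piecewise smooth on $(0,l_1)$ with finitely many breaks, $z$ is bounded, $|R'|\le1$, and $R'\neq0$ near the ends;

(ii) $Q\ge0$ on the smooth pieces, and every jump of $R'$ is downwards;

(iii) $R'$ jumps at a point $L$, and $\int_0^Lf\,dl>\gamma L$.

Then for any $H$ and $a$ there are smooth data on $S^3$, with ${\rm tr}K=3H$ and $\Delta\rho>0$, containing a sphere on which $\theta=0$ and $\hat M-P>\gamma L+HA/4\pi$.

**Proof.** Each modification below, before the final rescaling, changes $L$ and $\int_0^Lf\,dl$ by as little as we please.

Multiply $R$ and $z$ by a constant $\beta<1$ close to 1. Then $|R'|\le\beta$ and $Q\ge1-\beta^2$. Cut $z$ off smoothly so that it vanishes near the ends and the breaks; this does not decrease $Q$. Replace a very short piece at each end by a round cap with the same $R$ and $R'$ at the junction. This is possible because $0<|R'|<1$ there.

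Near each break or junction we now have $z=0$ and $Q\ge q_0$ for some constant $q_0>0$. Since the jumps are downwards,

$$(R^{3/2})''\le\tfrac34(1-q_0)R^{-1/2}$$

holds there in the sense of distributions. The right side is continuous. We may therefore mollify $R^{3/2}$ near these points, patching to the original function where it is smooth, and keep $Q>0$.

At the rounded corner $L$, the value of $Q$ tends to infinity as the width of the mollifier tends to zero. On a short interval where $Q>27$, insert a smooth oscillation of $z$ between $-3$ and 3. Then define $\hat\rho$ and $J$ by (9) and (10). We obtain smooth data on $S^3$ for which $\hat\rho$ has a positive minimum.

Finally, multiply $l$ and $R$ by a small number $\epsilon$. This preserves $x$, $z$ and $L^{-1}\int f\,dl$, and multiplies $\hat\rho$ by $\epsilon^{-2}$. For small $\epsilon$ we have $\Delta\rho>0$ and $|HR|<1$. By (11), $\theta$ changes sign within the oscillation. At a zero of $\theta$, Eq. (12) gives the required inequality. ∎

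We now construct the extremal geometry. Along the two solutions of (18), with $\gamma=\gamma_*$, set

$$x=\pm\frac1{U_\pm},\qquad z=\mp\frac1s,\qquad \frac{d\ln R}{ds}=-\frac1{3\gamma U_\pm^3},\qquad dl=\frac{dR}{x}. \tag{25}$$

Then $Rx'=3\gamma\,dU/ds=\frac12(1-x^2-3z^2)$, so $Q=0$. Also $z=-x/(3p)$, so the square in (23) vanishes. Hence $(R\Phi)'+f=\gamma_*$ on both branches.

Follow the plus branch from $s=\infty$, where $R=0$, down to $s=3u_+$. Keeping $R$ continuous, jump to the minus branch at $s=3u_-$. The jump in $x$ is downwards, and $\Phi=W$ on both sides. Follow the minus branch until just before $s=\sigma$, and call this point $L$. There jump to $x=-1$, $z=0$, and close the manifold with a flat ball.

For this geometry $\int_0^Lf\,dl=\gamma_*L-R\Phi$, with $R\Phi$ evaluated just inside $L$. The last term is as small as we please, because $\Phi(-1)=0$. Lemma 3 now gives:

**Theorem II.** For every $H$, every $a$ and every $\gamma<\gamma_*$, there is a smooth spherical closed universe with $\Delta\rho>0$ containing a sphere which is not trapped, although

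$$\Delta M-P>\gamma L+\frac{HA}{4\pi}-\frac{3V}{8\pi a^2}.$$

The proofs of Theorems I and II apply to any root of (19) in $(1,7/6)$, so that root is unique.

For an explicit lower bound, apply Lemma 3 to the double of the cone $x=\cos(\pi/12)$, $z=-3^{-1/2}\sin(\pi/12)$. On this cone $Q=0$ and $f=\frac12+3^{-1/2}$. Theorem I then forces $\gamma_*\ge\frac12+3^{-1/2}>1.077$, which completes the proof of (7).

## VI. A sufficient condition when the current is limited by the density

Suppose that $\rho-|J|\ge\rho_*$ for some constant $\rho_*$, and put $k=\frac{8\pi}3\rho_*-H^2$. Lemma 1 with $\lambda=1$ gives

$$f=\tfrac12+\tfrac12(x-z)^2-2z^2\le1-\tfrac12kR^2. \tag{26}$$

Inserting this in (12), we obtain:

**Theorem III.** In a spherical closed universe with ${\rm tr}K=3H$ and $\rho-|J|\ge\rho_*$, a centred sphere is trapped if

$$\hat M-P>L+\frac{HA}{4\pi}-\frac{kV}{8\pi}. \tag{27}$$

The case $k=0$ is the theorem of [6].

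For $\Delta\rho\ge|J|$ we may take $k=1/a^2$, and (27) becomes

$$\Delta M-P>L+\frac{HA}{4\pi}-\frac{V}{2\pi a^2}.$$

This improves the volume term $3V/8\pi a^2$ of [4,6], even for matter at rest.

Under $\rho\ge|J|$ alone, (27) reads $M-P>L+HA/4\pi+H^2V/2\pi$. Since $|x|\le1+|H|R$, this slightly sharpens the threshold $L+H^2V/\pi+2|H|\int R\,dl$ of [8].

Condition (27) is sharp at every size with $8\pi\rho_*R^2<3$. Equality holds in (26) on a ball of constant curvature $k$ with $z=0$ and $x>0$. Double this ball. Round the corner by convolving $R$ with a narrow, even, bell-shaped kernel, normalized to reproduce the solutions of $R''+kR=0$. The result satisfies $R''+kR\le0$ and $R'^2+kR^2\le1$, so $\rho\ge\rho_*$. Inside the corner $x$ passes through $-HR$. There $\theta=0$, and the two sides of (27) are arbitrarily close.

## VII. Necessary conditions for trapped surfaces when J ≠ 0

The function $f$ is not bounded below, so (12) does not by itself give a necessary condition. The remedy is to follow the smaller of $x+z$ and $x-z$, namely $\mu=x-|z|$. From (9) and (10) we find, almost everywhere,

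$$(R\mu)'\ge\tfrac12+\tfrac12\mu\,(x+3|z|)-4\pi R^2(\hat\rho+|J|). \tag{28}$$

The middle term is nonnegative while $\mu\ge0$, and it is positive near the centre. Up to and including the first zero of $\mu$, we therefore have

$$R\mu>\frac l2-\hat M-\Pi. \tag{29}$$

Suppose the right side is at least $-\min(H,0)R^2$ on every sphere in a ball. Then $\mu$ has no first zero, and $\mu+HR>0$ throughout the ball. By (11), all the centred spheres have $\theta>0$.

Any other closed surface in the ball touches a centred sphere from inside at its outermost point. Its expansion there is at least that of the sphere. We have proved:

**Theorem IV.** Consider spherically symmetric data with ${\rm tr}K=3H$ and no restriction on $\rho$ or $J$. If

$$\hat M+\Pi\le\frac l2+\min(H,0)\frac{A}{4\pi} \tag{30}$$

on every centred sphere of proper radius $l\le L$, then the ball of radius $L$ contains no trapped surface.

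Condition (30) differs from (6) in three ways. It contains $\Pi$, it omits the Hubble term when $H>0$, and it is imposed on the inner spheres too. The following examples, all with $\rho\ge|J|$, show that each difference is unavoidable and that the coefficient 1/2 is optimal.

Write $n=4\pi R^2\hat\rho$ and $j=4\pi R^2J$. By a *shell* we mean a rapid smooth change of $(x,z)$ along a line segment. Up to arbitrarily small errors it has mass $-R\,\Delta x$ and momentum $R\,\Delta z$.

By a *core* we mean a regular ball with $j=0$ and $0\le n\le\frac12(1-\delta^2)$, where the upper bound is attained outside a neighbourhood of the centre. By (9), $x>\delta$ and $x\to\delta$ as $l$ grows. We end the core at a point where $x<2\delta$.

*(a) The coefficient 1/2 cannot be raised.* Continue a core with $n=\frac12+\epsilon$ and $j=0$. Then $Rx'\le-\epsilon$ and $R\le l$, so $x$ becomes negative. Shrinking the configuration makes all terms in $H$ negligible. We get a trapped sphere, with $\hat M+\Pi\le(\frac12+\epsilon)l$ throughout.

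*(b) The term $\Pi$ cannot be replaced by $\beta\Pi$ with $\beta<1$.* Continue a core with $n=\frac14+\epsilon$ and $j=-\frac14$, where $3\delta<\epsilon<(1-\beta)/4$ and $\beta\ge0$. Then $z\le0$ and

$$R(x+z)'=-\epsilon-\tfrac12(x+z)(x+3z).$$

While $0\le x+z\le2\delta$, Lemma 1 gives $|x+3z|\le3$, so the right side is at most $3\delta-\epsilon<0$. Hence $x+z$ becomes negative, although $\sup(n+\beta|j|)<\frac12$. We shrink the configuration as before. In (a) and (b) the steps in $n$ and $j$ can be smoothed without affecting the conclusions.

*(c) For $H>0$, no term $\eta HA$ with $\eta>0$ can be added to (30).* Scale a core so that it ends at $HR=\frac12$. Add a shell leading to $(x,z)=(0,\delta/2)$. This adds less than $3R\delta$ to $\hat M+\Pi$, which is below $\eta HA$ for small $\delta$. Continue with the cylinder on which $x$ and $z$ keep these values. There $j=0$ and $n=\frac12-\frac38\delta^2$, so $\hat M+\Pi-l/2$ decreases without bound. After a long enough cylinder, a shell at rest can lower $x$ to $-\frac34$ without violating the inequality. The outer sphere of that shell is trapped.

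*(d) It is not enough to impose (30) on one sphere.* Surround a small flat ball by a shell leading to $(x,z)=(0,-3^{-1/2})$, and continue with a cylinder. On it $\hat\rho=J=0$; for $H=0$ it is the limiting maximal slice of the Schwarzschild solution [14]. Its spheres are trapped, and $L$ is arbitrarily large while $\hat M$, $\Pi$ and $A$ stay fixed.

A similar truncation gives a condition on $M-P$ at the horizon itself, without assuming that ${\rm tr}K$ is constant. Let $H={\rm tr}K/3$ depend on $l$, and put $\omega_\pm=x\pm(z+HR)$. Thus $\omega_+=R\theta/2$, while $\omega_-$ measures the convergence of the ingoing rays. Equation (10) acquires the term $-R^2H'$ on the right, and the constraints give the known identity [5]

$$(R\omega_+)'=\tfrac12+\omega_+\left(\omega_--\tfrac12\omega_++R\,{\rm tr}K\right)-4\pi R^2(\rho-J). \tag{31}$$

Let $S$ be the innermost sphere with $\theta=0$. Assume that ${\rm tr}K\ge0$, $\rho\ge J$ and $\omega_-\ge b$ inside $S$, where $b\ge0$ is a constant. Let $c$ be the positive root of $2c^2=1+bc$, and put $F=R\min(\omega_+,c)$. This Lipschitz function vanishes at the centre and at $S$.

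Almost everywhere on the set $\omega_+\ge c$,

$$F'=cx\ge\tfrac12c(c+b)=\tfrac14+\tfrac34bc .$$

Where $0\le\omega_+<c$, Eq. (31) gives

$$F'+4\pi R^2(\rho-J)\ge\tfrac12+b\omega_+-\tfrac12\omega_+^2 .$$

The right side is concave in $\omega_+$, with end values $\frac12$ and $\frac14+\frac34bc$. Integration gives:

**Theorem V.** Under these assumptions, the innermost marginally trapped sphere satisfies

$$M-P\ge\min\left\{\tfrac12,\ \tfrac14+\tfrac34bc\right\}L\ \ge\ \frac L4. \tag{32}$$

In our notation the bound of [8], for constant ${\rm tr}K\ge0$, is $\min\{\frac12,b\}L$. Inequality (32) is stronger for every $b<\frac12$, and it survives at $b=0$.

It is sharp whenever its coefficient is below $\frac12$. On a maximal slice, the cone $(\omega_+,\omega_-)=(c,b)$ has $\rho=J\ge0$ and $R=\frac12(c+b)l$. Replace its tip by a tiny flat ball and a shell. A final shell which lowers $\omega_+$ to zero contributes $Rc$ to $M-P$, and this gives equality in the limit.

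## VIII. Nonspherical perturbations at rest

It was suggested in [4] that the criteria should extend to conformally flat perturbations; earlier work of this kind is in [15]. For the necessary condition (6), no assumption on the conformal factor is needed.

Let $g_{ab}$ be any smooth metric conformal to the Friedmann metric, and let $K^{ab}=Hg^{ab}$. Let $S$ be a round sphere of the background. Choose any point inside it, and let $L$ be the physical distance from that point to $S$. A conformal map takes the interior of $S$ to the Euclidean unit ball and the chosen point to the origin. With $t=\ln r$, the metric becomes $v^4(dt^2+d\Omega^2)$ on $t\le0$, where $v$ and its gradient are $O(e^{t/2})$.

The constraint (1) reads $-8\nabla^2v+2v=16\pi\hat\rho\,v^5$, and on $S$ we have $\theta=4v^{-3}\partial_tv+2H$. Multiplying the constraint by $v$ and integrating by parts gives

$$\frac1{8\pi}\oint_S\theta\,dA=\frac1{16\pi}\int\left(8|\nabla v|^2+2v^2\right)dt\,d\Omega+\frac{HA}{4\pi}-\hat M. \tag{33}$$

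Each radial line joins the chosen point to $S$, so its length $\int v^2dt$ is at least $L$. The first term on the right therefore exceeds $L/2$, and we have:

**Theorem VI.** For such data, $S$ is not trapped if $\hat M\le L/2+HA/4\pi$.

## IX. Concluding remarks

Sections IV and V determine the best coefficient of the proper radius in the sufficient condition (5), for nonnegative excess density and an arbitrary current. It is the root $\gamma_*$ of Eq. (19), and it lies strictly between the value 1 for matter at rest and the earlier value 7/6. Section VI gives the sharp volume term when the current is limited by the density.

Section VII supplies the necessary condition for moving matter that was left open in [4]. Its examples show why (6) cannot hold unchanged once the matter moves. Section VIII removes spherical symmetry from (6) for matter at rest.

The examples of Section V carry large currents and need not obey $\rho\ge|J|$. If that condition and $\hat\rho\ge0$ are imposed together, the best coefficient lies between 1 and $\gamma_*$, and we have not determined it for $H\ne0$.
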